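\documentclass{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\mf}{\mathfrak}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\LL}{\mathrm{L}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

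\begin{document}

\title[The standard implementation by reflection]{Actions of quantum groups: characterising the standard implementation by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krajczok's characterisation of the standard implementation $U^\alpha$ of an action of a locally compact quantum group on a von Neumann algebra. The key step is to compare a competing implementation $U$ with its reflection $U^\alpha U^*U^\alpha$. The argument also shows that one of the three conditions in the characterisation, compatibility with the modular conjugations, is redundant.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism of a von Neumann algebra $\N\subseteq\B(\Hil)$ need not be implemented by a unitary on $\Hil$. When it is, the unitary is determined only up to a factor from the commutant. Both defects disappear in Haagerup's \emph{standard form} \cite{Haagerup}, where $\Hil$ comes with a modular conjugation $J$ and a self-dual cone $\mf{P}$. There each automorphism is implemented by exactly one unitary which commutes with $J$ and maps $\mf{P}$ onto itself. For an action of a locally compact group, these unitaries form a representation.

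The analogous representation for an action $\alpha\colon\GG\curvearrowright\N$ of a locally compact quantum group \cite{KV1,KV} was found by Vaes \cite{Vaes}. It is called the \emph{standard implementation} and is denoted by $U^\alpha$. Its definition goes through the modular theory of the crossed product $\GG\ltimes\N$, but it has three properties which do not mention the crossed product:
\begin{enumerate}
\item it implements $\alpha$,
\item it is compatible with the modular conjugations,
\item suitable matrices of its slices preserve the positive cone.
\end{enumerate}
Property (3) is due to Daws, Skalski and Viselter, who also showed that (1) and (3) determine $U^\alpha$ when $\GG$ is discrete \cite[Propositions 4.10, 4.11]{DSV}. Recently Krajczok proved that, for every $\GG$, the only representation with properties (1)--(3) is $U^\alpha$ \cite[Theorem 3.4]{Krajczok}. We give a simpler proof of this theorem and show that (2) can be dropped from it (Theorem \ref{thm}).

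Let $U$ be a representation satisfying (1)--(3). Put $w=U^*U^\alpha$ and let $D$ be the square root of the modular operator of the dual weight on $\GG\ltimes\N$. The plan in \cite{Krajczok} is to show that $wD$ is positive and self-adjoint, which forces $w=1$. We keep this plan, which is in the spirit of Araki's characterisation of the modular conjugation \cite{Araki}. Positivity is a direct calculation, and the difficulty lies in self-adjointness. To obtain it, Krajczok shows that $w$ is a cocycle and that $\Ad(w)$ is an automorphism of the crossed product. He then extracts from the proof of \cite[Proposition 4.2]{Vaes} the behaviour of the GNS map of the dual weight under this automorphism and its inverse, and deduces that $w$ commutes with $D$.

We replace this chain by two observations.
\begin{itemize}
\item The operator $wD$ is symmetric for \emph{every} representation satisfying (1) and (2). This comes from the antipode relation $(S\otimes\id)U=U^*$ and needs no positivity.
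\item The set of such representations is stable under the \emph{reflection} $U\mapsto U^\alpha U^*U^\alpha$, which turns $w$ into $w^*$.
\end{itemize}
Thus $wD$ and $w^*D$ are both symmetric, and these two statements are exactly the two inclusions in the equality $wD=(wD)^*$. No automorphism of the crossed product appears, and no invariance of a weight has to be checked. The same calculations prove property (3) for $U^\alpha$ and the implication $(3)\Rightarrow(2)$. The results of \cite{Krajczok} on relatively invariant weights and universal lifts are not treated here.

\section{Preliminaries and notation}

Inner products are linear on the right, and $\omega_{\xi,\eta}=\la\xi|\,\cdot\,\eta\ra$. A densely defined operator $A$ is called positive if $\la v|Av\ra\ge0$ for $v\in\Dom(A)$; self-adjointness is not part of this notion.

Let $\theta$ be a n.s.f.~weight on a von Neumann algebra $\N$. We let $\N$ act on the GNS space $\Hil$, with GNS map $\Lambda\colon\mf{N}_\theta\to\Hil$ and modular conjugation $J$. For $x,y\in\mf{N}_\theta$ put $\gamma(x,y)=xJ\Lambda(y)$. Then
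\begin{equation}\label{eq:J}
J\gamma(x,y)=\gamma(y,x).
\end{equation}
The closure $\mf{P}$ of $\{\gamma(x,x)\mid x\in\mf{N}_\theta\}$ is a self-dual convex cone, which spans $\Hil$ and is fixed pointwise by $J$ \cite{Haagerup,Stratila}.

Write $\mf{P}_n\subseteq\M_n(\Hil)$ for the cone of the weight $\Tr_n\otimes\,\theta$ on $\M_n(\N)$. The modular conjugation of this weight is $(\zeta_{kl})_{k,l}\mapsto(J\zeta_{lk})_{k,l}$. So for $X=(x_{kl})_{k,l}\in\M_n(\mf{N}_\theta)$, the vector $\gamma(X,X)$ is the sum over $m$ of the matrices $(\gamma(x_{km},x_{lm}))_{k,l}$. Hence, as in \cite[Lemma 3.2]{Krajczok},
\begin{equation}\label{eq:cone}
\mf{P}_n\text{ is the closed convex cone generated by }\bigl(\gamma(x_k,x_l)\bigr)_{k,l=1}^n\quad(x_1,\dotsc,x_n\in\mf{N}_\theta).
\end{equation}

Let $\GG$ be a locally compact quantum group \cite{KV}, with comultiplication $\Delta$ and antipode $S=R\tau_{-i/2}$. We write $\wh{J}$ and $\wh\nabla$ for the modular conjugation and modular operator of the left Haar integral of $\wh\GG$, and put $\wh{T}=\wh{J}\wh\nabla^{1/2}$. These operators act on $\LL^2(\GG)$, and
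\[
R(x)=\wh{J}x^*\wh{J},\qquad\tau_t(x)=\wh\nabla^{it}x\wh\nabla^{-it}=P^{it}xP^{-it}\qquad(x\in\LL^\infty(\GG),\ t\in\RR).
\]
Here $P$ is the usual strictly positive operator implementing the scaling group. It commutes strongly with $\wh\nabla$ \cite[Sections 1, 2]{KV}.

A \emph{representation} of $\GG$ on $\Hil$ is a unitary $U\in\LL^\infty(\GG)\bar\otimes\B(\Hil)$ with $(\Delta\otimes\id)U=U_{[13]}U_{[23]}$. Its coefficients $u_{a,b}=(\id\otimes\omega_{a,b})U$ lie in $\Dom(S)$ and satisfy $S(u_{a,b})=u_{b,a}^*$. In terms of operators, this standard relation reads
\begin{equation}\label{eq:antipode}
u_{a,b}\,\wh{T}\subseteq\wh{T}\,u_{b,a}\qquad(a,b\in\Hil).
\end{equation}
Both forms are recorded in the preliminaries of \cite{DSV}. An \emph{action} $\alpha\colon\GG\curvearrowright\N$ is an injective, normal, unital $*$-homomorphism $\N\to\LL^\infty(\GG)\bar\otimes\N$ with $(\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha$.

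\section{Characterisation of the standard implementation}

Fix an action $\alpha\colon\GG\curvearrowright\N$ and a n.s.f.~weight $\theta$ on $\N$. We first recall what is needed from \cite{Vaes}. The dual weight $\wh\theta$ on $\GG\ltimes\N$ has GNS space $\LL^2(\GG)\otimes\Hil$. Set
\[
C=\wh{J}\otimes J,\qquad D=\nabla_{\wh\theta}^{1/2},\qquad U^\alpha=CJ_{\wh\theta}.
\]
The \emph{standard implementation} $U^\alpha$ is a representation of $\GG$, and $\alpha(y)=U^{\alpha*}(1\otimes y)U^\alpha$ for $y\in\N$ \cite[Section 3, Theorem 4.4]{Vaes}. (We follow the convention of \cite{Krajczok}; Vaes works with the adjoint.) By \cite[Lemma 3.11]{Vaes}, the vectors
\begin{equation}\label{eq:core}
v=\alpha(y^*)(\xi\otimes\Lambda(z))\qquad(y,z\in\mf{N}_\theta,\ \xi\in\Dom(\wh{T}))
\end{equation}
span a core for $D$, and
\begin{equation}\label{eq:tomita}
J_{\wh\theta}Dv=\alpha(z^*)(\wh{T}\xi\otimes\Lambda(y)).
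\end{equation}
Nothing else about the crossed product will be used.

\begin{definition}[{\cite[Definition 4.8]{DSV}}]
A matrix $(B_{kl})_{k,l}\in\M_n(\B(\Hil))$ \emph{preserves the positive cone} if the entrywise product $(B_{kl}\zeta_{kl})_{k,l}$ lies in $\mf{P}_n$ whenever $(\zeta_{kl})_{k,l}$ does.
\end{definition}

\begin{theorem}\label{thm}
A representation $U$ of $\GG$ on $\Hil$ equals $U^\alpha$ if and only if the following conditions hold:
\begin{enumerate}
\item $U^*(1\otimes y)U=\alpha(y)$ for all $y\in\N$,
\item $CU^*C=U$,
\item the matrix $\bigl((\omega_{\xi_k,\xi_l}\tau_{i/4}\otimes\id)(U^*)\bigr)_{k,l=1}^n$ preserves the positive cone whenever $n\in\NN$ and $\xi_1,\dotsc,\xi_n\in\Dom(P^{-1/4})\cap\Dom(P^{1/4})$.
\end{enumerate}
Here $\omega_{\xi,\eta}\tau_{i/4}$ stands for $\omega_{P^{-1/4}\xi,P^{1/4}\eta}$. Moreover, \textup{(3)} implies \textup{(2)}, so \textup{(1)} and \textup{(3)} already characterise $U^\alpha$ among representations.
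\end{theorem}

The last sentence of the theorem is the addition to \cite[Theorem 3.4]{Krajczok}. It will be convenient to work with the slices
\[
B_U(\xi,\eta)=(\omega_{\xi,\wh\nabla^{1/2}\eta}\otimes\id)(U^*)\in\B(\Hil)\qquad(\xi,\eta\in\Dom(\wh{T})).
\]

\begin{remark}\label{rem}
As noted in \cite[Remark 3.5]{Krajczok}, condition (3) is a reparametrisation of
\begin{enumerate}
\item[$(3')$] the matrix $(B_U(\xi_k,\xi_l))_{k,l=1}^n$ preserves the positive cone whenever $n\in\NN$ and $\xi_1,\dotsc,\xi_n\in\Dom(\wh{T})$.
\end{enumerate}
Indeed, the projections $e_m=1_{[1/m,m]}(P)\,1_{[1/m,m]}(\wh\nabla)$ increase to $1$ and commute with all powers of $P$ and $\wh\nabla$. Since $\mf{P}_n$ is closed, both conditions can be tested on $\mathcal{E}=\bigcup_m e_m\LL^2(\GG)$. For $\xi,\eta\in\mathcal{E}$ and $t\in\RR$, the functionals $\omega_{P^{-it}\xi,P^{-it}\eta}$ and $\omega_{\wh\nabla^{-it}\xi,\wh\nabla^{-it}\eta}$ agree on $\LL^\infty(\GG)$. Analytic continuation to $t=i/4$ gives
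\[
(\omega_{\xi,\eta}\tau_{i/4}\otimes\id)(U^*)=B_U(\wh\nabla^{-1/4}\xi,\wh\nabla^{-1/4}\eta),
\]
and $\wh\nabla^{-1/4}$ maps $\mathcal{E}$ onto itself.
\end{remark}

We need two lemmas. The first uses the antipode to express condition (2) through $B_U$.

\begin{lemma}\label{lem:herm}
A representation $U$ of $\GG$ on $\Hil$ satisfies \textup{(2)} if and only if
\begin{equation}\label{eq:herm}
JB_U(\eta,\xi)J=B_U(\xi,\eta)\qquad(\xi,\eta\in\Dom(\wh{T})).
\end{equation}
\end{lemma}

\begin{proof}
For $a,b\in\Hil$, relation \eqref{eq:antipode} gives $u_{b,a}\eta\in\Dom(\wh{T})$ and
\[
\la a|B_U(\eta,\xi)b\ra=\la u_{b,a}\eta|\wh\nabla^{1/2}\xi\ra=\la\wh{J}\xi|\wh{T}u_{b,a}\eta\ra=\la\wh{J}\xi|u_{a,b}\wh{T}\eta\ra.
\]
Thus $B_U(\eta,\xi)=(\omega_{\wh{J}\xi,\wh{J}\wh\nabla^{1/2}\eta}\otimes\id)(U)$, that is,
\[
JB_U(\eta,\xi)J=(\omega_{\xi,\wh\nabla^{1/2}\eta}\otimes\id)(CUC).
\]
As $\wh\nabla^{1/2}$ has dense domain and range, \eqref{eq:herm} is equivalent to $CUC=U^*$, which is (2).
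\end{proof}

Formula \eqref{eq:form} below is the calculation used in \cite{Krajczok} to pass from (3) to positivity. The new point is that, together with Lemma \ref{lem:herm}, it gives symmetry even when (3) fails.

\begin{lemma}\label{lem:sym}
Let $U$ be a representation satisfying \textup{(1)} and \textup{(2)}. Then $A=U^*U^\alpha D$ is symmetric. It is positive if and only if $U$ satisfies \textup{(3)}.
\end{lemma}

\begin{proof}
By (2) we have $U^*C=CU$, so $A=CUJ_{\wh\theta}D$. Take $v_k=\alpha(y_k^*)(\xi_k\otimes\Lambda(z_k))$, $1\le k\le n$, as in \eqref{eq:core}. Applying \eqref{eq:tomita}, (1) and (2) in turn, we get
\[
Av_l=CU\alpha(z_l^*)(\wh{T}\xi_l\otimes\Lambda(y_l))=(1\otimes Jz_l^*J)\,U^*(\wh\nabla^{1/2}\xi_l\otimes J\Lambda(y_l)).
\]
The operator $\alpha(y_k)$ commutes with $1\otimes Jz_l^*J$, and $\alpha(y_k)U^*=U^*(1\otimes y_k)$. Also $Jz_lJ\Lambda(z_k)=\gamma(z_k,z_l)$ by \eqref{eq:J}. Therefore
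\begin{equation}\label{eq:form}
\la v_k|Av_l\ra=\bigl\la\gamma(z_k,z_l)\,\big|\,B_U(\xi_k,\xi_l)\,\gamma(y_k,y_l)\bigr\ra.
\end{equation}

Apply $J$ to both vectors in the inner product on the right. This conjugates its value and, by \eqref{eq:J} and \eqref{eq:herm}, exchanges $k$ and $l$. Hence $\la Av_l|v_k\ra=\la v_l|Av_k\ra$. Since the vectors \eqref{eq:core} span a core for $A$, the operator $A$ is symmetric.

Summing \eqref{eq:form} over $k$ and $l$ and using the same core, we see that $A$ is positive exactly when
\[
\Bigl\la\bigl(\gamma(z_k,z_l)\bigr)_{k,l}\,\Big|\,\bigl(B_U(\xi_k,\xi_l)\gamma(y_k,y_l)\bigr)_{k,l}\Bigr\ra\ge0
\]
for all choices of $n,\xi_k,y_k,z_k$. By \eqref{eq:cone} and self-duality of $\mf{P}_n$, this is condition $(3')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Write $V=U^\alpha$. This representation satisfies (1). It satisfies (2) because $CV=J_{\wh\theta}$ is an involution, and (3) by Lemma \ref{lem:sym}, because $D$ is positive.

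Conversely, let $U$ be a representation satisfying (1)--(3). Put
\[
w=U^*V,\qquad U'=VU^*V.
\]
We claim that $U'$ is a representation satisfying (1) and (2). By (1) for $U$ and $V$, the unitary $VU^*$ commutes with $1\otimes\N$, so $U'$ satisfies (1). By (2) for $U$ and $V$, we have $CU'C=V^*UV^*=U'^*$, so $U'$ satisfies (2). Finally, $w^*=C(VU^*)C$ commutes with $1\otimes J\N J=1\otimes\N'$. Thus $w\in\LL^\infty(\GG)\bar\otimes\N$, while $VU^*\in\LL^\infty(\GG)\bar\otimes\N'$. It follows that $w_{[13]}$ commutes with $(VU^*)_{[23]}$, and
\[
(\Delta\otimes\id)U'=V_{[13]}\,(VU^*)_{[23]}\,w_{[13]}\,V_{[23]}=V_{[13]}\,w_{[13]}\,(VU^*)_{[23]}\,V_{[23]}=U'_{[13]}U'_{[23]}.
\]
This proves the claim.

Since $U'^*V=w^*$, Lemma \ref{lem:sym} applied to $U$ and to $U'$ shows that $wD$ and $w^*D$ are symmetric:
\[
wD\subseteq Dw^*,\qquad w^*D\subseteq Dw.
\]
Multiplying the second inclusion by $w$ on the left and by $w^*$ on the right gives $Dw^*\subseteq wD$. Hence $wD$ is self-adjoint. By (3) and Lemma \ref{lem:sym} it is also positive, so $wD=|wD|=D$. As $D$ has dense range, $w=1$ and $U=V$.

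It remains to show that a representation satisfying (3) satisfies (2). By $(3')$ with $n=1$, the operator $B_U(\xi,\xi)$ maps $\mf{P}$ into $\mf{P}$. Since $J$ fixes $\mf{P}$ pointwise and $\mf{P}$ spans $\Hil$, we get $JB_U(\xi,\xi)J=B_U(\xi,\xi)$. Both sides of \eqref{eq:herm} are antilinear in $\xi$ and linear in $\eta$, so \eqref{eq:herm} follows by polarisation. Lemma \ref{lem:herm} now gives (2).
\end{proof}

Self-adjointness of $wD$ was obtained without condition (3). This shows that, once (1) and (2) hold, the positive cone only has to fix a sign.

\begin{corollary}
If a representation $U$ satisfies (1) and (2), then $U=U^\alpha w$ for a self-adjoint unitary $w\in\LL^\infty(\GG)\bar\otimes\N$.
\end{corollary}

\begin{proof}
By the proof above, $w=U^*U^\alpha$ lies in $\LL^\infty(\GG)\bar\otimes\N$ and is the unitary part in the polar decomposition of the injective self-adjoint operator $wD$. Hence $w=w^*$ and $U=U^\alpha w$.
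\end{proof}

\begin{example}
The sign can be non-trivial. For $\N=\CC$ we have $U^\alpha=1$, representations on $\Hil=\CC$ are group-like unitaries $u\in\LL^\infty(\GG)$, and the reflection is $u\mapsto u^*$. If $\GG=\ZZ/2\ZZ$, the non-trivial character satisfies (1) and (2) but differs from $U^\alpha$. So condition (3), unlike condition (2), cannot be omitted.
\end{example}

\end{document}
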